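# The two-layer diffusive energy balance model: critical absorptivity, runaway threshold, and the warmest climate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cannarsa, Lucarini, Martinez, Urbani and Vancostenoble proved that the two-layer diffusive energy balance model has a global attractor for absorptivity $\varepsilon<2$, and has solutions that blow up for $\varepsilon>2$. We complete the classification. At $\varepsilon=2$ all solutions are global. There is an attractor if the non-radiative coupling $\lambda$ is positive, and there is linear growth at an explicit speed if $\lambda=0$. For $\lambda>0$, equilibria exist beyond $\varepsilon=2$, and we find the sharp small-$\lambda$ asymptotics of the threshold above which every solution blows up. We also treat the two open questions of those authors on the warmest equilibrium. It is exponentially stable for almost every solar constant, but not always. Its surface temperature increases with $\varepsilon$ in explicit ranges, but not in general.

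## 1. Setting and results

Let $\rho=1-x^2$ and $Aw=(\rho w_x)_x$ on $(-1,1)$, with $\rho w_x=0$ at $\pm1$. The atmospheric temperature $u$ and the surface temperature $v$ satisfy

$$
\begin{aligned}
\gamma_a u_t&=D_aAu+F_a(u,v)+rq(x)\beta_a(u), & F_a&=\lambda(v-u)+\varepsilon(v^4-2u^4),\\
\gamma_s v_t&=D_sAv+F_s(u,v)+rq(x)\beta_s(v), & F_s&=\lambda(u-v)+\varepsilon u^4-v^4 .
\end{aligned}\tag{1}
$$

This is the model of [1] with $D_i=\gamma_i\kappa_i$, after division by the Stefan–Boltzmann constant. For negative arguments, $s^4$ means $|s|^3s$. We assume throughout:

- $\gamma_i,D_i,\varepsilon,r>0$ and $\lambda\ge0$ are constants;
- $\beta_a\ge0$ and $\beta_s>0$ are bounded, Lipschitz and nondecreasing;
- $q\geq 0$ is bounded and Hölder continuous in $(-1,1)$, and $q\not\equiv0$.

Let $V=\{w\in L^2:\sqrt\rho\,w_x\in L^2\}$ and $X=V\times V$. Solutions $z=(u,v)=S(t)z_0$ start in the nonnegative cone $X_+$, and equilibria are nonnegative. Inequalities between pairs are componentwise. Put

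$$
\langle f\rangle=\tfrac12\int_{-1}^1f\,dx,\qquad \mu=2^{1/4},\qquad \theta=\frac{D_a}{D_a+D_s},
$$

$$
\Gamma=\gamma_a+2\mu\gamma_s,\qquad B=r\langle q\rangle\big(\beta_a(\infty)+2\beta_s(\infty)\big).
$$

### Previous results

The best results for (1) that I know of are those of [1].

- For $\varepsilon<2$ and $q>0$, solutions are global and bounded for $t\ge\tau>0$, with bounds that depend on the data [1, Thm 2.16].
- For $\varepsilon<2$ and $\beta_a=0$, there are a warmest equilibrium and a compact connected global attractor [1, Thms 5.2, 5.5].
- For $\varepsilon>2$ and $q>0$, some solutions blow up. If $\lambda=0$, all solutions with regular data do [1, Thm 2.17].

As explained in [1], the earlier attractor theory of Hetzer and Schmidt [3] assumes $\varepsilon<1$. Related but different models are treated in [4, 5].

No theorem of [1] covers $\varepsilon=2$. Section 6 of [1] asks whether the warmest equilibrium is asymptotically or exponentially stable, and whether it depends monotonically and analytically on $\varepsilon$. Such properties were proved in [2] for the spatially homogeneous ODE with a piecewise linear coalbedo.

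### New results

Let $\mathcal E$ be the set of $\varepsilon>0$ for which (1) has an equilibrium, the other data being fixed.

**Theorem 1 (classification).**

(a) If $\varepsilon<2$, all solutions are global and $u,v\le C(1+t^{-1/3})$, with $C$ independent of the initial data.

(b) If $\varepsilon=2$ and $\lambda>0$, all solutions are global and $\limsup_{t\to\infty}\|z(t)\|_\infty\le C$, with $C$ independent of the initial data.

(c) If $\varepsilon=2$ and $\lambda=0$, all solutions are global. As $t\to\infty$, $u/t\to B/\Gamma$ and $v/t\to\mu B/\Gamma$ uniformly in $x$.

(d) If $\varepsilon>2$, every solution with $\langle u_0+v_0\rangle$ large enough blows up in finite time. All solutions blow up in finite time if and only if $\varepsilon\notin\mathcal E$.

(e) If $\lambda=0$, then $\mathcal E=(0,2)$. If $\lambda>0$, then $\mathcal E$ has a largest element $\varepsilon^*>2$, and

$$
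\varepsilon^*=2+\Big(\frac{27(\mu-1)^4}{512\,B^3}+o(1)\Big)\lambda^4\qquad(\lambda\to0).
$$

If moreover $\beta_a=0$, then $\mathcal E=(0,\varepsilon^*]$.

(f) A compact global attractor $\mathcal A$ in $X_+$ exists exactly in cases (a) and (b). It is connected and has finite fractal dimension. It contains equilibria $E^-,E^+$ with $E^-\le z\le E^+$ for all $z\in\mathcal A$.

Thus all solutions are global if and only if $\varepsilon\le2$. This corrects the informal statement in [1, Remark 2.3] that blow-up occurs for $\varepsilon\geq2$. By comparison, global existence and the upper bounds also hold for the bounded time-dependent $r(t)$ allowed in [1].

We call cases (a) and (b) *dissipative*, and write $E^+=(u^+,v^+)$.

**Theorem 2 (stability).** Fix all data except $r$, in a dissipative case.

(a) For almost every $r>0$, both $E^+$ and $E^-$ are locally exponentially stable, in the uniform norm and in $X$.

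(b) If $r$ is such a value, $\varepsilon<2$, and the $\beta_i$ are real analytic, then $E^+$ depends analytically on the absorptivity near $\varepsilon$.

(c) For every $\varepsilon<2$ there are data for which $E^+$ is Lyapunov unstable.

**Theorem 3 (greenhouse effect).** Let $\beta_a=0$ and $0<\varepsilon_1<\varepsilon_2<2$.

(a) If $\varepsilon_1\ge\theta$, then $v^+(\cdot\,;\varepsilon_2)>v^+(\cdot\,;\varepsilon_1)$ on $[-1,1]$, for every $\lambda\ge0$.

(b) If $\lambda=0$, the same inequality holds for all choices of the remaining data if and only if

$$
\varepsilon_2(2-\varepsilon_2)^4\le\varepsilon_1(2-\varepsilon_1)^4. \tag{2}
$$

In particular, for $\lambda=0$ the surface temperature is strictly increasing on $[2/5,2)$, and $2/5$ cannot be lowered.

(c) Let $D_a,D_s$ be arbitrary, $r=1$, $\beta_s\equiv1$ and $\varepsilon_2\le 8\theta/11$. There is a smooth $q>0$ such that $v^+(1;\varepsilon_2)<v^+(1;\varepsilon_1)$ for all large $\lambda$.

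The counterexamples use insolation concentrated near the equator. Two questions remain open here: monotonicity for $\lambda>0$ between $8\theta/11$ and $\theta$, and whether $\mathcal E$ is always an interval when $\beta_a\ne0$.

## 2. Preliminaries

**Local theory.** We use the following facts from [1, §§2–3 and Prop. 4.7].

- $D(A)\subset C[-1,1]$ continuously. The nonlinearity is Lipschitz from bounded subsets of $X$ to $L^2\times L^2$.
- Problem (1) is locally well posed in $X_+$, uniformly on bounded sets, with locally Lipschitz dependence on the data. A solution continues while its $X$-norm stays bounded.
- For $t>0$, solutions are $C^1$ with values in $(L^2)^2$ and continuous with values in $D(A)^2$. This holds up to $t=0$ for data in $D(A)^2$.
- Ordered data give ordered solutions. Comparison also holds with sub- and supersolutions of the regularity just stated.

**Heat kernel.** The operator $A$ is the Laplacian of $\mathbb S^2$ on zonal functions, and $V$, $D(A)$ are the zonal parts of $H^1$, $H^2$. Let $Y$ be the space of pairs of zonal $H^{3/2}$ functions. It embeds compactly in $X$ and in $C[-1,1]^2$. On bounded time intervals,

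$$
\|e^{tA}\|_{L^2\to H^{3/2}}\le Ct^{-3/4},\qquad \|e^{tA}\|_{L^p\to L^\infty}\le Ct^{-1/p}. \tag{3}
$$

By Duhamel's formula, a bound for $z$ in $X$ or in $L^\infty$ on $[t-\tau,t]$ gives a bound for $z(t)$ in $Y$. We call this *smoothing*. It applies equally to differences of solutions. In particular, a solution continues as long as it stays bounded.

The heat kernel is continuous and strictly positive. Hence, for $d>0$ and a bounded function $a$ with $\inf a>0$, there is $c>0$ such that

$$
(a-dA)^{-1}f\ge c\langle f\rangle\qquad\text{for all } f\ge0. \tag{4}
$$

**Monotone methods** [6, 7]. A cooperative stationary system with locally Lipschitz nonlinearity has a solution between any ordered sub- and supersolution. It is obtained by iterating the positive compact operators $(L-dA)^{-1}$ with $L$ large.

A solution of (1) starting at a stationary subsolution is nondecreasing in time. One starting at a stationary supersolution is nonincreasing. If such a solution is bounded, then by smoothing it converges uniformly to an equilibrium. In particular, $Z(t):=S(t)0$ is nondecreasing, and it lies below every solution and every equilibrium.

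**Lemma 4.** For every $M\ge1$ there is $c>0$ with the following property. Let $z,\tilde z$ solve (1) with solar constants $0\le r<\tilde r$, where $1/M\le\tilde r\le M$. If $0\le z\le\tilde z\le M$ for $0\le t\le1$, then both components of $\tilde z(1)-z(1)$ are at least $c(\tilde r-r)$.

*Proof.* Put $(w_a,w_s)=\tilde z-z$. For a large $L=L(M)$,

$$
(\gamma_s\partial_t-D_sA+L)w_s\ge(\tilde r-r)\beta_s(0)q,\qquad(\gamma_s\partial_t-D_sA+L)\tilde v\ge\tilde r\beta_s(0)q .
$$

Positivity of the heat kernel gives $w_s\ge c(\tilde r-r)$ and $\tilde v\ge c$ for $\frac12\le t\le1$. On that interval, apply the same argument to

$$
(\gamma_a\partial_t-D_aA+L)w_a\ge\varepsilon(\tilde v^4-v^4)\ge\varepsilon\tilde v^3w_s .\qquad\square
$$

If $\beta_a=0$, every equilibrium solves the *frozen problem*

$$
-D_aAu=F_a(u,v),\qquad -D_sAv=F_s(u,v)+R(x), \tag{5}
$$

where $R=rq\beta_s(v)$ is bounded, nonnegative and not identically zero. For any such $R$, nonnegative solutions of (5) are strictly positive by (4).

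**Lemma 5.** Let $(u,v)\ge0$ solve (5). If $\varepsilon\ge\theta$, then $v\ge u$. If $\lambda=0$ and $\varepsilon<2$, then $v^4\ge\varepsilon u^4$.

*Proof.* On $\{u>v\}$ we have $F_a<-\varepsilon v^4$ and $F_s+R\ge(\varepsilon-1)v^4$. If $\varepsilon\ge\theta$, then on this set

$$
-A(u-v)<-\Big(\frac{\varepsilon}{D_a}-\frac{1-\varepsilon}{D_s}\Big)v^4\le0 .
$$

Testing with the positive part $(u-v)_+$ shows that the set is empty.

In the second case, $F_a<0<F_s$ on $\{\varepsilon^{1/4}u>v\}$. So $-A(\varepsilon^{1/4}u-v)<0$ there, and the same test applies. $\square$

The next lemma uses a second cooperative structure of the stationary problem.

**Lemma 6.** Let $\beta_a=0$ and $1\le\varepsilon_1<\varepsilon_2$.

(i) If $\varepsilon_2\in\mathcal E$, then $\varepsilon_1\in\mathcal E$.

(ii) Suppose the $\varepsilon_2$-problem has constant supersolutions with both components arbitrarily large. Then for each $\varepsilon_1$-equilibrium $(u_1,v_1)$ there is an $\varepsilon_2$-equilibrium $(u_2,v_2)$ with $v_2>v_1$.

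*Proof.* Use the unknowns $W=D_au+D_sv$ and $v$. With $u=(W-D_sv)/D_a$, the stationary problem becomes

$$
-AW=(\varepsilon-1)v^4-\varepsilon u^4+rq\beta_s(v),\qquad -D_sAv=F_s(u,v)+rq\beta_s(v). \tag{6}
$$

For $\varepsilon\ge1$, the first right side is nondecreasing in $v$ at fixed $W$. The second is nondecreasing in $W$ at fixed $v$. So (6) is cooperative.

A solution of (6) with $v\ge0$ has $u\ge0$, because $-D_aAu=F_a>0$ on $\{u<0\}$. It is therefore an equilibrium.

The right sides of (6) are affine in $\varepsilon$, with slopes $v^4-u^4$ and $u^4$. By Lemma 5, both slopes are nonnegative at any equilibrium with $\varepsilon\ge1$. Thus an $\varepsilon_2$-equilibrium is a supersolution of (6) for $\varepsilon_1$. Since $(0,0)$ is a subsolution, (i) follows.

Likewise, an $\varepsilon_1$-equilibrium is a subsolution of (6) for $\varepsilon_2$. Constant supersolutions of (1) give supersolutions of (6), by adding the two inequalities. We obtain a solution with $W_2\ge W_1$ and $v_2\ge v_1$. For large $L$,

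$$
(L-D_sA)(v_2-v_1)\ge(\varepsilon_2-\varepsilon_1)u_1^4,
$$

so $v_2>v_1$ by (4). $\square$

## 3. Proof of Theorem 1

Let $K=r\|q\|_\infty\max_i\|\beta_i\|_\infty$.

### Part (a)

Choose $\nu>0$ with $\varepsilon<\nu^4<2$. There are $c,y_0>0$ such that $F_i(y,\nu y)+K\le-cy^4$ for $y\ge y_0$ and $i=a,s$.

The function $y(t)=y_0+Ct^{-1/3}$ satisfies $y'\ge-y^4/(3C^3)$. So $(y,\nu y)$ is a supersolution if $C$ is large. Any solution is bounded at a time $\tau>0$, and $y(0+)=\infty$. Comparison gives $z(t)\le(1,\nu)\,y(t-\tau)$ for $t>\tau$. Let $\tau\to0$.

### Part (b)

Let $h(y)=\mu y-ky^{-2}$, where $4\mu^3k=\frac23\lambda(\mu-1)$. Then

$$
h(y)^4-2y^4=-\tfrac23\lambda(\mu-1)y+O(y^{-2}).
$$

For $\varepsilon=2$ this gives

$$
F_i(y,h(y))=-\tfrac13\lambda(\mu-1)y+O(y^{-2}),\qquad i=a,s.
$$

So there are $c,y_0>0$ such that, for $y\geq y_0$,

$$
F_i(y,h(y))+K\le-cy,\qquad h(y)>0,\qquad 0<h'(y)\le2. \tag{7}
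$$

Put $\omega=c/\max(\gamma_a,2\gamma_s)$ and $y(t)=y_0+Le^{-\omega t}$. Since $y'\ge-\omega y$, the pair $(y,h(y))$ is a supersolution for every $L\ge0$.

By smoothing, a bounded subset of $X_+$ is mapped after a short time into a bounded subset of $L^\infty$. Taking $L$ large proves (b), uniformly on bounded sets of data.

### Approximate solutions near $\varepsilon=2$, $\lambda=0$

Let $p_a,p_s$ be polynomials and put $P=\langle p_a+2p_s\rangle$. Expanding in Legendre polynomials, choose a polynomial $\phi$ with

$$
-(D_a+2\mu D_s)A\phi=p_a+2p_s-P .
$$

For $k\in\mathbb R$ and large $y$, set

$$
\chi=\mu D_sA\phi+p_s+k,\qquad \hat u=y+\phi,\qquad \hat v=\mu(y+\phi)+\frac{\chi}{4\mu^3y^3}.
$$

Then $\hat v^4-2\hat u^4=\chi+O(1/y)$. Let $y\to\infty$ with $\lambda y$ and $(\varepsilon-2)y^4$ bounded. Substitution gives, uniformly in $x$,

$$
\begin{aligned}
D_aA\hat u+F_a(\hat u,\hat v)+p_a&=P+2k+(\mu-1)\lambda y+O(1/y),\\
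D_sA\hat v+F_s(\hat u,\hat v)+p_s&=-k-(\mu-1)\lambda y+(\varepsilon-2)y^4+O(1/y).
\end{aligned}\tag{8}
$$

The function $q$ is Riemann integrable. So for each $\delta\in(0,B)$ we can make either of the following choices.

- *Upper choice:* $p_i\ge rq\beta_i(\infty)$ and $B\le P\le B+\delta$.
- *Lower choice:* $p_i\le rq\beta_i(s_0)$ for some $s_0$, and $P\ge B-\delta$.

### Part (c)

Take $k=-\mu\gamma_sP/\Gamma$ and $y=y_0+ct$ with $c>0$. The right sides of (8) equal $(\gamma_a,\mu\gamma_s)P/\Gamma+O(1/y)$. On the other hand,

$$
(\gamma_a\hat u_t,\gamma_s\hat v_t)=(\gamma_a,\mu\gamma_s)\,c+O(y^{-4}).
$$

With the upper choice and $c>P/\Gamma$, the pair $(\hat u,\hat v)$ is a supersolution for all large $y_0$. This proves global existence and the upper halves of the two limits.

With the lower choice and $c<P/\Gamma$, it is a subsolution for large $y_0$. The lower halves follow once we know that every solution eventually lies above its initial value. It suffices to show that

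$$
\text{both components of }Z(t)\text{ tend to }\infty\text{ uniformly in }x. \tag{9}
$$

Write $Z=(u,v)$ and $\ell(t)=\min_x\min(u,v/\mu)$. This function is nondecreasing. Suppose it is bounded.

Each constant pair $(\ell,\mu\ell)$ is a stationary solution for solar constant $0$. Apply Lemma 4 to it and to the solution of (1) with the same data. The latter is bounded on $[0,1]$, uniformly for bounded $\ell$. Since $Z(t)\ge(\ell(t),\mu\ell(t))$, we get $\ell(t+1)\ge\ell(t)+c'$ with $c'>0$ independent of $t$. This contradiction proves (9).

### Part (d)

We use Kaplan's averaging method [10]. The second assertion is an analogue of a scalar theorem in [11].

Let $\alpha=(2+\varepsilon)/2$ and $m(t)=\langle\gamma_au+\alpha\gamma_sv\rangle$. We have

$$
F_a+\alpha F_s=\lambda(\alpha-1)(u-v)+(\varepsilon-\alpha)v^4+\varepsilon(\alpha-2)u^4,
$$

and both quartic coefficients are positive. By Jensen's inequality,

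$$
m'\ge c\langle u^4+v^4\rangle-C\ge c'm^4-C. \tag{10}
$$

So a solution blows up in finite time if $m$ ever exceeds $m_0=(C/c')^{1/4}$. This proves the first assertion.

An equilibrium is a global solution. Conversely, suppose some solution is global. Then $Z$ is global, so $m\le m_0$ along $Z$. Integrating (10) over $[t,t+1]$ and using the monotonicity of $Z$ gives $\|Z(t)\|_4\le C$ for all $t$.

Let $M(t)=\|Z(t)\|_\infty$, which is nondecreasing. On $[t-1,t]$ the nonlinearity is bounded in $L^{8/7}$ by $C(1+M(t)^{1/2})$. Duhamel's formula and (3) give, for $t\ge1$,

$$
M(t)\le C+C\big(1+M(t)^{1/2}\big)\int_0^1s^{-7/8}\,ds .
$$

Hence $Z$ is bounded and converges to an equilibrium. This proves (d).

The bound on this equilibrium is uniform for $\varepsilon$ in compact subsets of $(2,\infty)$. The equation then bounds it in $D(A)^2$. By compactness, $\mathcal E\cap(2,\infty)$ is closed in $(2,\infty)$.

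### Part (e)

By (a), $Z$ is bounded for $\varepsilon<2$, so $(0,2)\subset\mathcal E$. If $\lambda>0$, a strict constant supersolution from (7) remains a supersolution for $\varepsilon$ near $2$. So $\mathcal E$ then contains a neighbourhood of $2$.

*Upper bound.* Let $(u,v)$ be an equilibrium with $\varepsilon\ge2$. Average the first equation plus $\varepsilon$ times the second:

$$
\varepsilon(\varepsilon-2)\langle u^4\rangle+b=\lambda(\varepsilon-1)\langle v-u\rangle,\qquad b:=r\big\langle q\,(\beta_a(u)+\varepsilon\beta_s(v))\big\rangle>0. \tag{11}
$$

This is impossible if $\lambda=0$, so in that case $\mathcal E=(0,2)$.

Let $\lambda>0$, and define the decreasing function $g(s)=(\lambda+4\varepsilon\mu^3s^3)^{-1}$. Since $F_a$ is convex in $v\ge0$ and $F_a(u,\mu u)\ge0$, we have $g(u)F_a(u,v)\ge v-\mu u$. Also $F_a\le-D_aAu$. Therefore

$$
\langle v-\mu u\rangle\le-D_a\langle g(u)Au\rangle=D_a\langle g'(u)\rho u_x^2\rangle\le0 .
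$$

With $s=\langle u\rangle$, (11) and Jensen's inequality now give

$$
b\le\lambda(\varepsilon-1)(\mu-1)s-\varepsilon(\varepsilon-2)s^4.
$$

Maximising over $s$ when $\varepsilon>2$, we obtain

$$
\varepsilon(\varepsilon-2)\,b^3\le\tfrac{27}{256}(\mu-1)^4(\varepsilon-1)^4\lambda^4. \tag{12}
$$

Since $b\ge\varepsilon r\langle q\rangle\beta_s(0)$, it follows that

$$
\varepsilon-2\le\frac{27(\mu-1)^4\lambda^4}{256\,\big(r\langle q\rangle\beta_s(0)\big)^3}.
$$

Together with the closedness proved in (d), this shows that $\varepsilon^*=\max\mathcal E$ exists. It exceeds $2$, and it tends to $2$ as $\lambda\to0$.

An equilibrium at $(\varepsilon^*,\lambda)$ lies above the corresponding $Z(t)$ for every $t$. For fixed $t$, Gronwall's inequality shows that this $Z(t)$ converges uniformly, as $\lambda\to0$, to the one for $(\varepsilon,\lambda)=(2,0)$. By (9), these equilibria tend uniformly to $\infty$. Hence $b\to B$, and (12) gives

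$$
\limsup_{\lambda\to0}\frac{\varepsilon^*-2}{\lambda^4}\le\frac{27(\mu-1)^4}{512B^3}.
$$

*Lower bound.* Make the upper choice in (8). Fix $0<\eta<P/6$, and then $k$ with $\eta-\frac43P<k<-\frac76P$. Put

$$
y=\frac{4P}{3(\mu-1)\lambda},\qquad\varepsilon=2+\eta y^{-4}.
$$

For small $\lambda$, both right sides of (8) are negative. So $(\hat u,\hat v)$ is a positive stationary supersolution, and $\varepsilon\in\mathcal E$. Letting $\eta\to P/6$ and $\delta\to0$ gives the matching lower bound.

If $\beta_a=0$, Lemma 6(i) gives $\mathcal E=(0,\varepsilon^*]$.

### Part (f)

Parts (c) and (d) exclude an attractor. In the dissipative cases, the proofs of (a) and (b), together with smoothing, give an absorbing set that is bounded in $Y$. It is relatively compact in $X_+$. A continuous semiflow on a closed convex set with such an absorbing set has a compact connected global attractor [8, Ch. I, Thm 1.1].

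The attractor is bounded in $L^\infty$. Gronwall's inequality and (3) give

$$
\|S(1)z-S(1)\tilde z\|_Y\le C\|z-\tilde z\|_X\qquad(z,\tilde z\in\mathcal A).
$$

A bounded invariant set with this property, where $Y$ embeds compactly in $X$, has finite fractal dimension [9].

Take a constant supersolution $\bar z$ above $\mathcal A$. By invariance, $Z(t)\le z\le S(t)\bar z$ for all $z\in\mathcal A$ and $t\ge0$. The two monotone orbits converge to equilibria $E^-$ and $E^+$. $\square$

We will use that every nonnegative stationary subsolution lies below $E^+$. This holds because its orbit increases to an equilibrium.

## 4. Proof of Theorem 2

**(a)** We use almost-everywhere differentiability of a monotone function, in the spirit of Struwe's monotonicity trick [12]. No linearisation is needed, so Lipschitz coalbedos are allowed.

Let $E(r)=(u_r,v_r)$ denote either $E^+$ or $E^-$. By comparison it is nondecreasing in $r$. So $n(r)=r+\langle u_r+v_r\rangle$ is differentiable almost everywhere. Fix a point of differentiability $r_0$, and let $S$ be the semiflow for $r_0$.

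Let $r<\tilde r$ lie in $[r_0/2,2r_0]$, and put $w=E(\tilde r)-E(r)\ge0$. The equations and the embedding $D(A)\subset C[-1,1]$ give

$$
\|w\|_\infty\le C(\|w\|_2+\tilde r-r)\le\tfrac12\|w\|_\infty+C'(\|w\|_1+\tilde r-r).
$$

Hence

$$
0\le E(\tilde r)-E(r)\le C_1\big(n(\tilde r)-n(r)\big). \tag{13}
$$

For $0<h\le r_0/2$, the states $E(r_0-h)$ and $E(r_0+h)$ are a subsolution and a supersolution for $r_0$. So the order interval $I_h$ between them is positively invariant. By Lemma 4, with $c$ independent of $h$,

$$
S(1)E(r_0-h)\ge E(r_0-h)+ch,\qquad S(1)E(r_0+h)\le E(r_0+h)-ch. \tag{14}
$$

Choose $\vartheta\in(0,1)$ with $C_1n'(r_0)(1-\vartheta)<c$. By differentiability, there is $h_0>0$ such that

$$
C_1|n(r_0\pm h)-n(r_0\pm\vartheta h)|\le ch\qquad(0<h\le h_0).
$$

Then (13) and (14) give $S(1)I_h\subset I_{\vartheta h}$.

By (13), the diameter of $I_h$ in the uniform norm is $O(h)$. Moreover $E(r_0)$ lies between the two left sides in (14). So $I_h$ contains every $z\in X_+$ with $\|z-E(r_0)\|_\infty\le ch$. Iterating, we find $C,\omega>0$ such that

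$$
\|S(t)z-E(r_0)\|_\infty\le Ce^{-\omega t}\|z-E(r_0)\|_\infty\quad\text{whenever }\|z-E(r_0)\|_\infty\le ch_0. \tag{15}
$$

Local Lipschitz dependence and smoothing give $\|S(1)z-E(r_0)\|_\infty\le C\|z-E(r_0)\|_X$ for $z$ near $E(r_0)$ in $X$. Smoothing also turns uniform decay into decay in $X$. This proves exponential stability in $X$.

**(b)** Call the given absorptivity $\varepsilon_0$. The stationary equation defines an analytic map $D(A)^2\times\mathbb R\to(L^2)^2$ near $(E^+,\varepsilon_0)$, since $E^+$ is strictly positive by Lemma 4. Its derivative in $z$ is Fredholm of index zero.

Let $\xi$ be in the kernel. Then $E^++\delta\xi$ solves the stationary equation up to $o(\delta)$ in $L^\infty$. By Gronwall's inequality, $S(t)(E^++\delta\xi)=E^++\delta\xi+o(\delta)$ for each fixed $t$. Taking $t$ large in (15) forces $\xi=0$.

The implicit function theorem now gives a locally unique analytic branch of equilibria $e(\varepsilon)\le E^+(\varepsilon)$ through $E^+(\varepsilon_0)$. The bound in Theorem 1(a) is locally uniform in $\varepsilon$, so $E^+(\varepsilon)$ stays bounded in $D(A)^2$.

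Each uniform limit point of $E^+(\varepsilon)$ as $\varepsilon\to\varepsilon_0$ is an equilibrium above $E^+(\varepsilon_0)$, and hence equals it. By the equation, the convergence also holds in $D(A)^2$. Local uniqueness gives $E^+(\varepsilon)=e(\varepsilon)$ near $\varepsilon_0$.

**(c)** Take $\lambda=0$, $\beta_a=0$, $r=1$, $q\equiv1$ and

$$
\beta_s(s)=(1-\varepsilon/2)\min\{1,\max\{\tfrac1{20},4s-3\}\}.
$$

A constant equilibrium must have the form $z_s=(s/\mu,s)$. At $z_s$ the first right side of (1) vanishes, and the second equals $\beta_s(s)-(1-\varepsilon/2)s^4$. This is zero at $s=1$ and negative for all other $s\ge\frac12$.

The equilibrium $E^+$ is the limit of a spatially constant solution, so $E^+=z_1$. For $\frac12<s<1$, the orbit of $z_s$ decreases to a constant equilibrium with $v<\frac12$. Thus $E^+$ is unstable. $\square$

## 5. Proof of Theorem 3

**Lemma 7.** Suppose $\varepsilon\le1$, or $\lambda=0$ and $\varepsilon<2$. Then (5) has exactly one nonnegative solution. It lies above every nonnegative subsolution and below every nonnegative supersolution.

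*Proof.* Zero is a subsolution, and the constants $(y,\nu y)$ of §3 are supersolutions for large $y$. Monotone iteration gives a minimal solution and reduces the remaining claims to uniqueness.

Averaging the equations gives, in the two cases respectively,

$$
\langle(1-\varepsilon)v^4+\varepsilon u^4\rangle=\langle R\rangle,\qquad (2-\varepsilon)\langle u^4\rangle=\langle R\rangle.
$$

So every solution has the same $u$ as the minimal one. The first equation then determines $v$. $\square$

Below, "smooth" means smooth as a zonal function on $\mathbb S^2$. Positive solutions of our scalar equations with smooth sources are smooth, by elliptic regularity. We need a Keller–Osserman bound.

**Lemma 8.** If $w\ge0$ is smooth and $Aw\ge w^4/3$ on $[\frac12,1]$, then $w(1)\le4$.

*Proof.* The function $b=2(x-\frac12)^{-2/3}$ satisfies $Ab\le3(x-\frac12)^{-8/3}\le b^4/3$ on $(\frac12,1]$. Test the difference of the two inequalities with $(w-b)_+$. This function vanishes near $\frac12$, and $\rho(1)=0$, so there are no boundary terms. We get $w\le b$. $\square$

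### Part (a)

Lemma 6(ii) covers $1\le\varepsilon_1<\varepsilon_2<2$. It remains to treat $\theta\le\varepsilon_1<\varepsilon_2\le1$.

We show that for fixed $R$, the solution of (5) satisfies $\partial_\varepsilon v>0$ for $\varepsilon\in[\theta,1]$. This suffices. Indeed, take $R=rq\beta_s(v^+(\cdot\,;\varepsilon_1))$. The frozen solution $(u,v)$ at $\varepsilon_2$ then has $v>v^+(\cdot\,;\varepsilon_1)$. Since $\beta_s$ is nondecreasing, it is a subsolution of (1) at $\varepsilon_2$, and so it lies below $E^+(\varepsilon_2)$.

Let $\mathcal L$ be the linearisation of (5). Its adjoint is

$$
\mathcal L^*\binom\varphi\psi=\binom{-D_aA\varphi+(\lambda+8\varepsilon u^3)\varphi-(\lambda+4\varepsilon u^3)\psi}{-D_sA\psi+(\lambda+4v^3)\psi-(\lambda+4\varepsilon v^3)\varphi}.
$$

Write $\mathcal L^*=\Lambda-N$, where $\Lambda$ is the diagonal part and $N\ge0$. Let $e=(1,1+\delta)$ with $\delta>0$ small. Both components of $\mathcal L^*e$ are strictly positive. By (4), $\Lambda^{-1}Ne\le(1-c)e$ for some $c>0$.

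A Neumann series in $C[-1,1]^2$ and the Fredholm alternative show that $\mathcal L^*$ and $\mathcal L$ are invertible, and that $(\mathcal L^*)^{-1}$ preserves positivity. By Lemma 7 and the implicit function theorem, $(u,v)$ is $C^1$ in $\varepsilon$, with

$$
\mathcal L(\partial_\varepsilon u,\partial_\varepsilon v)=(v^4-2u^4,\;u^4).
$$

For continuous $f\ge0$, solve $\mathcal L^*(\varphi,\psi)=(0,f)$ and put $\zeta=\varphi-\psi$. Applying (4) twice gives $\psi,\varphi\ge c\langle f\rangle$, with $c>0$ independent of $f$. By duality,

$$
\langle f\,\partial_\varepsilon v\rangle=\langle\varphi(v^4-u^4)\rangle-\langle\zeta u^4\rangle. \tag{16}
$$

Subtract $D_a/D_s$ times the second adjoint equation from the first. The condition $\varepsilon\ge\theta$ means $(1-\varepsilon)D_a/D_s\le\varepsilon$. We obtain

$$
-D_aA\zeta+a\zeta\le4\varepsilon(v^3-u^3)\psi,\qquad a:=\lambda+8\varepsilon u^3+\tfrac{D_a}{D_s}(\lambda+4\varepsilon v^3)\ge8\varepsilon u^3. \tag{17}
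$$

By Lemma 5, $v\ge u$, so $-D_aAu=F_a\ge-\varepsilon u^4$. Multiply (17) by $u\mathbf 1_{\{\zeta>0\}}$, and use Kato's inequality $A\zeta_+\ge\mathbf 1_{\{\zeta>0\}}A\zeta$ [13], tested against $u$. This gives

$$
7\varepsilon\langle\zeta_+u^4\rangle\le4\varepsilon\big\langle\mathbf 1_{\{\zeta>0\}}\psi\,u(v^3-u^3)\big\rangle\le3\varepsilon\langle\varphi(v^4-u^4)\rangle .
$$

In the last step we used $\psi<\varphi$ on $\{\zeta>0\}$ and $4uv^3\le u^4+3v^4$.

We have $v\not\equiv u$, because $\langle F_a\rangle=0$. So (16) yields

$$
\langle f\,\partial_\varepsilon v\rangle\ge\tfrac47\langle\varphi(v^4-u^4)\rangle\ge c'\langle f\rangle
$$

with $c'>0$ independent of $f$. Hence $\partial_\varepsilon v\ge c'>0$.

### Part (b)

*Sufficiency.* Let $(u,v)=E^+(\varepsilon_1)$ and $a=(\varepsilon_1/\varepsilon_2)^{1/4}$. The pair $(au,v)$ satisfies the second stationary equation for $\varepsilon_2$ exactly. In the first equation, its residual is

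$$
D_aA(au)+\varepsilon_2(v^4-2a^4u^4)=(\varepsilon_2-a\varepsilon_1)(v^4-\varepsilon_1u^4)+\varepsilon_1u^4\big[a(2-\varepsilon_1)-(2-\varepsilon_2)\big].
$$

This is nonnegative by Lemma 5 and (2). It is not identically zero, since $\langle v^4-\varepsilon_1u^4\rangle=r\langle q\beta_s(v)\rangle>0$.

So $(au,v)$ is a subsolution and lies below $E^+(\varepsilon_2)$. Applying (4) to the difference of the first equations gives $u^+(\cdot\,;\varepsilon_2)>au$. Applying it to the second equations then gives $v^+(\cdot\,;\varepsilon_2)>v$.

*Necessity.* Suppose (2) fails. Take $D_a=r=1$ and $\beta_s\equiv1$. Consider first the reduced problem with $D_s=0$:

$$
-Au+ku^4=\varepsilon q,\qquad v^4=\varepsilon u^4+q,\qquad k=\varepsilon(2-\varepsilon). \tag{18}
$$

Fix a smooth $q_0\ge0$, $q_0\not\equiv0$, supported in $[-\frac12,\frac12]$. Let $w_N$ solve $-Aw+w^4=Nq_0$. By comparison and Lemma 8, $w_N(1)$ increases to a limit $w_*\in(0,4]$ as $N\to\infty$.

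For $q=Nq_0$, the solution of (18) is $u=k^{-1/3}w_{k^{1/3}\varepsilon N}$. Hence

$$
v(1)^4\longrightarrow\big(\varepsilon(2-\varepsilon)^4\big)^{-1/3}w_*^4\qquad(N\to\infty).
$$

So $v(1;\varepsilon_2)<v(1;\varepsilon_1)$ for some fixed large $N$.

Adding a constant $\eta>0$ to the source of the scalar equation in (18) raises $u$ by at most $(\eta/k)^{1/4}$. So the strict inequality persists when we add a small constant to $q$. We may thus assume $q>0$.

For small $\eta>0$, define smooth positive functions by

$$
-Au_\pm+ku_\pm^4=\varepsilon q\pm(1+\varepsilon)\eta,\qquad v_\pm^4=\varepsilon u_\pm^4+q\pm\eta.
$$

They satisfy $Au_\pm+F_a(u_\pm,v_\pm)=\mp\eta$ and $F_s(u_\pm,v_\pm)+q=\mp\eta$. Once $D_s\|Av_\pm\|_\infty\le\eta$, they are a supersolution and a subsolution of the full problem. By Lemma 7, $E^+$ converges uniformly to the solution of (18) as $D_s\to0$. So $v^+(1;\varepsilon_2)<v^+(1;\varepsilon_1)$ for small $D_s>0$.

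Finally, $\varepsilon(2-\varepsilon)^4$ is strictly increasing on $(0,\frac25]$ and strictly decreasing on $[\frac25,2)$. This gives the last assertion of (b).

### Part (c)

The stationary problem is invariant under $(u,v,\lambda,D_i,q)\mapsto(su,sv,s^3\lambda,s^3D_i,s^4q)$ for $s>0$. So we may assume $D_a=\theta$ and $D_s=1-\theta$.

*Step 1: expansion for large $\lambda$.* For smooth $q\ge0$, $q\not\equiv0$, let $m>0$ solve $-Am+m^4=q$. Put

$$
L_0=-A+4m^3,\qquad d=\varepsilon m^4-\theta Am=(\varepsilon-\theta)m^4+\theta q,\qquad\tau=1/\lambda.
$$

For $\eta>0$, define

$$
\begin{gathered}
a_\pm=L_0^{-1}\big[4(\varepsilon-\theta)m^3d\pm2\eta\big]-(1-\theta)d,\qquad e_\pm=-\theta Aa_\pm-4\varepsilon m^3(d-a_\pm)\mp\eta,\\
u_\pm=m+\tau a_\pm,\qquad v_\pm=u_\pm+\tau d+\tau^2e_\pm .
\end{gathered}
$$

Substitution into the first equation, and into the sum of the two equations, gives

$$
\begin{aligned}
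\theta Au_\pm+F_a(u_\pm,v_\pm)&=\mp\eta\tau+O(\tau^2),\\
A\big(\theta u_\pm+(1-\theta)v_\pm\big)-(1-\varepsilon)v_\pm^4-\varepsilon u_\pm^4+q&=\mp2\eta\tau+O(\tau^2).
\end{aligned}
$$

So the residual of the second equation is also $\mp\eta\tau+O(\tau^2)$. For small $\tau$ we have a positive supersolution and a positive subsolution. Since $\eta$ is arbitrary, Lemma 7 shows that for $\varepsilon\le1$,

$$
\lambda(v^+-m)\to\theta d+L_0^{-1}[4(\varepsilon-\theta)m^3d]\quad\text{uniformly as }\lambda\to\infty.
$$

With $\bar\varepsilon=(\varepsilon_1+\varepsilon_2)/2<8\theta/11$, it follows that

$$
\lambda\,\frac{v^+(\cdot\,;\varepsilon_2)-v^+(\cdot\,;\varepsilon_1)}{\varepsilon_2-\varepsilon_1}\longrightarrow G:=\theta m^4+L_0^{-1}\big[4\theta m^3q-8(\theta-\bar\varepsilon)m^7\big]. \tag{19}
$$

The function $G$ depends continuously on $q$ in the uniform norm. It therefore suffices to find a smooth $q\ge0$ with $G(1)<0$, and then add a small constant to $q$.

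*Step 2: choice of $q$.* Let $N\ge2$. Choose a smooth even $p\ge0$ that is nonincreasing in $|x|$, is supported in $|x|\le1/N$, and has $\langle p\rangle=N$. Let $\Psi>0$ be the unique, hence even, solution of

$$
-A\Psi+4\Psi^{7/4}=p.
$$

Define $m=\Psi^{1/4}$ and $q=m^4-Am$. Then $L_0\Psi=p$.

The function $w=\rho\Psi'$ vanishes at $0$ and $1$. It satisfies $w''\ge7\Psi^{3/4}w/\rho$ on $(0,1)$, so it has no positive maximum there. Hence $\Psi'\le0$ on $(0,1)$, and on this interval

$$
\big(\rho\Psi'^2-\tfrac{32}{11}\Psi^{11/4}\big)'=-2p\Psi'+2x\Psi'^2\ge0.
$$

The expression in parentheses is negative at $x=1$. By symmetry,

$$
\rho\Psi'^2\le\tfrac{32}{11}\Psi^{11/4}\quad\text{on }[-1,1]. \tag{20}
$$

A direct computation gives $4m^3q=p+\frac34\rho\Psi'^2/\Psi$. So (20) yields

$$
0\le4m^3q\le p+\tfrac{24}{11}m^7. \tag{21}
$$

Insert this in (19), and put $\delta=8(\frac8{11}\theta-\bar\varepsilon)>0$. We get

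$$
G\le2\theta\Psi-\delta L_0^{-1}(m^7).
$$

Let $\ell=\Psi(1/N)$, so that $\Psi\ge\ell$ on the support of $p$. By (20),

$$
L_0\big(\Psi\log(\Psi/\ell)\big)=p\big(1+\log(\Psi/\ell)\big)-4m^7-\rho\Psi'^2/\Psi\ge-7m^7.
$$

Hence $L_0^{-1}(m^7)\ge\frac17\Psi\log(\ell/\Psi)$, and

$$
G(1)\le\Psi(1)\Big(2\theta-\frac\delta7\log\frac{\ell}{\Psi(1)}\Big). \tag{22}
$$

On $[\frac12,1]$ we have $p=0$, so (21) gives $Am\ge\frac5{11}m^4$. By Lemma 8, $\Psi(1)\le4^4$ for every $N$.

On the other hand, $4\langle\Psi^{7/4}\rangle=N$, so $\Psi(0)=\max\Psi\to\infty$ as $N\to\infty$. By (20), $|(\Psi^{-3/8})'|\le1$ on $[0,\frac12]$. Thus

$$
\ell^{-3/8}\le\Psi(0)^{-3/8}+1/N\to0.
$$

So $\ell\to\infty$, and (22) gives $G(1)<0$ for large $N$. $\square$
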